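\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\dd}{{\rm d}}
\newcommand{\pr}{\partial}
\newcommand{\ta}{\tilde a}
\newcommand{\A}{{\cal A}}
\newcommand{\I}{{\cal I}}
\newcommand{\V}{{\cal V}}
\newcommand{\Lt}{{\cal L}_{\rm top}}
\newcommand{\LW}{{\cal L}_{\rm Weyl}}

\begin{document}

\thispagestyle{empty}

\vspace{1cm}
\begin{center}
{\Large\bf The Gau\ss-Bonnet Superconformal Anomaly\\[2mm] to All Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2cm}

\centerline{\small\bf Abstract}
{\small\noindent
We compute the Gau\ss-Bonnet coefficient among the geometrical superconformal
anomalies of the massless Wess-Zumino model with an arbitrary cubic
superpotential, to all orders in $\hbar$ and away from fixed points. Up to its
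counterterm ambiguity, which is quadratic in the $\beta$ function, it is the
maximum of an explicit function of trial anomalous dimensions. This function is
a sum over skeleton vacuum graphs whose coefficients are convergent
four-dimensional integrals, and we evaluate it through seven loops. We also show
that the five-loop $\beta$ function is not a gradient with respect to a K\"ahler
metric in any scheme.}

\vspace{2cm}
\noindent Keywords: Wess-Zumino Model, Curved Superspace, Anomalies,
$a$-Function.

\newpage

An ${\cal N}=1$ supersymmetric field theory in a background of minimal
supergravity obeys a super Weyl identity whose anomaly has two parts: an
operator insertion proportional to the $\beta$ function, and a geometrical term
built from the background alone. For the massless Wess-Zumino model with one
chiral field $A$ and coupling $g$, Erdmenger and Rupp \cite{ER} showed that to
all orders in $\hbar$ this identity is the {\em local Callan-Symanzik equation}
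\begin{align}
\Big(w^{(\sigma)}-\gamma A\frac{\delta}{\delta A}\Big)\Gamma
 &=-\beta^g\,[\pr_g{\cal L}_{\rm eff}]\cdot\Gamma+C\,, \label{CS}\\
C&=-\tfrac18(1-2\gamma)\big(u_{\rm top}\Lt+u_{\rm Weyl}\LW\big)+\dots\,.
\end{align}
Here $\Gamma$ is the vertex functional and $w^{(\sigma)}$ generates chiral Weyl
transformations. $\Lt$ and $\LW$ are the Gau\ss-Bonnet and Weyl densities of
curved superspace, and the dots stand for terms built from the chiral curvature
$R$. This settles the form of the anomaly, but it leaves the coefficients $u$ as
unknown power series. In this letter we compute the Gau\ss-Bonnet coefficient to
all orders, for any number of fields and any cubic superpotential.

We take $N$ chiral fields with superpotential $\frac16Y^{ijk}A_iA_jA_k$ and
absorb a factor $1/4\pi$ into $Y$.\footnote{All series are formal, and the
regularisation is taken to preserve supersymmetry. The index $I$ runs over the
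components of both $Y$ and $\bar Y$.} If $m*Y$ denotes the action of a matrix
$m$ on the three indices of $Y$, summed over the indices, then
\begin{equation}
\beta=\gamma*Y\,,\qquad \gamma=\gamma^\dagger=\gamma_1+O(Y^4)\,,\qquad
(\gamma_1)^i{}_j=\tfrac12Y^{ikl}\bar Y_{jkl}\,.
\end{equation}
Up to normalisation, the coefficients of $\Lt$ and $\LW$ are the coefficients
$a$ and $c$ of the trace anomaly. Their difference is governed by the one-loop
exact mixed gravitational anomaly \cite{AFGJ,AK}, and the $R\bar R$ term is
quadratic in $\beta$ up to a counterterm \cite{Osborn}. We have nothing to add
on these two.

For $a$ we use the following results of \cite{Osborn,FO}; the superspace
derivation of (\ref{grad}) is in \cite{AK}. Local couplings define a one-form
$W_I$ such that $\ta=a+\frac18W_I\beta^I$ satisfies
\begin{align}
\pr_I\ta&=T_{IJ}\beta^J\,,\label{grad}\\
\ta&=\tfrac{1}{48}N+\tfrac18\tr\gamma_1^2+O(Y^6)\,.\label{low}
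\end{align}
Both $\ta$ and $T_{IJ}$ are sums of connected graphs. Finite counterterms shift
$\ta$ by an arbitrary quadratic form in $\beta$, and by nothing else. Since
$\Lt$ integrates to zero, any multiple of it may be included in the insertion in
(\ref{CS}), so that $\ta$ may be taken as the Gau\ss-Bonnet coefficient there.

At fixed points $\ta$ is a known polynomial in $\gamma$ \cite{AFGJ}, and
$\gamma$ is found by maximising it \cite{IW}. Away from fixed points the form
\begin{equation}
\ta=\tfrac1{48}N-\tfrac18\tr\gamma^2+\tfrac1{12}\tr\gamma^3+\Lambda_I\beta^I
\label{Lambda}
\end{equation}
was proposed in \cite{FO}, with $\Lambda$ interpreted as a Lagrange multiplier
in \cite{Kutasov}. It was derived from super Weyl consistency by Auzzi and
Keren-Zur \cite{AK}. These arguments leave $\Lambda$ undetermined. It has been
fitted order by order to the known anomalous dimension, at three loops
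\cite{JO} and in part at four loops \cite{JP}. Recently it was shown that
$T_{IJ}$ can be made symmetric and $W_I$ removed to all orders \cite{sphere}.
There $\ta$ is expressed through the renormalised partition function on the
sphere, which still has to be computed. For melonic theories at large $N$, the
extremisation principle has been derived from the Dyson-Schwinger equation
\cite{FTW}. We follow that idea, but keep all skeleton graphs and work away from
fixed points.

To state the result we need some notation. By a graph $G$ we mean a connected
cubic graph with $n$ black vertices $Y$ and $n$ white vertices $\bar Y$, in
which every edge joins black to white. We write $[G]$ for the corresponding
contraction of couplings, $[G\backslash e]$ for the matrix obtained by cutting
the edge $e$, and $\Aut G$ for the group of automorphisms preserving the
colours. $G$ is a {\em skeleton} if it stays connected when any two edges are
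cut. Let $m$ be a hermitian $N\times N$ matrix. We attach a variable $s_e$ to
each edge, with the rule that a factor $s_e^k$ in front of $[G]$ inserts $m^k$
on the edge $e$. Multiplication by $b_v=\sum_{e\ni v}s_e$ then replaces the
coupling at $v$ by $m*Y$ or its conjugate. The $b_v$ obey a single relation,
\begin{equation}
\sum_{v\ {\rm black}}b_v=\sum_{v\ {\rm white}}b_v=\sum_es_e\equiv S\,.
\label{rel}
\end{equation}
We call $s$ {\em marginal} if all $b_v$ vanish.

We identify Euclidean four-vectors with quaternions, written as $2\times2$
matrices with $\det x=|x|^2$. The determinant of a quaternionic matrix is that
of the associated complex matrix, and it is non-negative. Given a skeleton,
choose a black vertex $v$. For every other black vertex $u$, with edges
$u_1,u_2,u_3$, form a row with the entries $x_u$, $1-x_u$, $-1$ in the columns
of the white vertices at which these edges end, and zeros elsewhere. Deleting
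one column leaves a square matrix $\kappa$ of size $n-1$. With
$\rho(z)=\Gamma(1+z)/\Gamma(1-z)$ we define, for marginal $s$,
\begin{equation}
P_G(s)=\prod_{e\ni v}\rho(s_e)\int\frac1{\det\kappa}\prod_{u\neq v}
\frac{\dd^4x_u}{\pi^2}\,|x_u|^{2s_{u_1}-2}\,|1-x_u|^{2s_{u_2}-2}\,.
\label{P}
\end{equation}
We shall see that this integral converges near $s=0$ and does not depend on the
choices made. We extend $P_G$ to all $s$ by orthogonal projection onto the
marginal subspace, expand it in powers of $s$, and set
\begin{equation}
\A(m)=-\tfrac12\tr m^2+\tfrac13\tr m^3
+\sum_{G\ {\rm skeleton}}\frac{(-1)^{n-1}}{|\Aut G|}\;S\,P_G(s)\,[G]\,.
\label{A}
\end{equation}
Our result is that, to all orders in $\hbar$,
\begin{equation}
\ta=\tfrac1{48}N+\tfrac14\max_m\A(m)+O(\beta^2)\,.
\label{main}
\end{equation}
The maximum is the local one near $m=0$. The couplings are those of the scheme
in which the propagator equals the free one at $p^2=\mu^2$; other schemes follow
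by a change of variables, since $\ta$ is a scalar. Throughout, $O(\beta)$ and
$O(\beta^2)$ denote sums of connected graphs in which at least one, respectively
two, of the vertices are $\beta$ or $\bar\beta$. The last term in (\ref{main})
is thus precisely the counterterm ambiguity. Neither $\gamma$ nor any
subtraction is needed to evaluate the formula.

The derivation has three steps. We write the Dyson-Schwinger equation in terms
of finite integrals, we show that it makes $\A$ stationary up to $O(\beta)$, and
we prove that this property identifies $\A$ with the anomaly.

We begin with the Feynman rules. In chiral coordinates the full propagator is
$h(\ln|k|^2)\,|k|^{-2}\exp(\theta k\bar\theta)$, where $h$ is a hermitian matrix
which at each order is a polynomial in its argument, and
$\int\dd^2\theta\,\dd^2\bar\theta\,\exp(\theta k\bar\theta)=-|k|^2$. Let $k_f$
be the momentum flowing along the edge $f$ from black to white. Let $M$ be the
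$n\times n$ quaternionic matrix whose entry $M_{vw}$ is the sum of the $k_f$
over the edges joining $v$ to $w$. For the self-energy graph $G\backslash e$
with $e=(vw)$, the auxiliary field component is obtained by setting
$\theta_v=\bar\theta_w=0$ and integrating over the other Grassmann variables.
This integral is Gaussian and equals $(-1)^{n-1}\Delta_G$, where $\Delta_G$ is
the determinant of $M$ without the row $v$ and the column $w$.

If $e$ is assigned the external momentum $p$, the rows and columns of $M$ sum to
zero. Hence $\Delta_G\geq0$ is the same whichever row and column are deleted. It
does not vanish identically. Indeed, if we split the edges into three perfect
matchings and give them the real momenta $2,-1,-1$, then $M$ becomes, up to a
permutation of columns, the Laplacian of a strongly connected directed graph,
and the matrix-tree theorem applies. As in \cite{BS} we consider the integrals
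with shifted propagator powers,
\begin{equation}
\Sigma_{G,e}(p;s)=\int\prod_{i=1}^n\frac{\dd^4l_i}{\pi^2}\;\Delta_G
\prod_{f\neq e}|k_f|^{2s_f-2}\,.
\label{Sigma}
\end{equation}

Their convergence can be read off from the determinant. Let the loop momenta
become large in a connected subgraph with $n_1$ black vertices, $n_2$ white
vertices and $\ell$ external legs. The large part of $M$ is an $n_1\times n_2$
block whose rows and columns sum to zero. Its rank is at most
$\min(n_1,n_2)-1$, and each unit of rank contributes two powers of momentum to
$\Delta_G$. Counting loops and propagators, the degree of divergence at $s=0$ is
at most
\begin{equation}
\omega=2-\ell-|n_1-n_2|\,.
\end{equation}
For a skeleton every proper subgraph of $G\backslash e$ has $\ell\geq3$, so that
$\omega<0$. For the infrared behaviour, note that the integrand of the closed
graph $G$, with its measure, is homogeneous of degree two. If some momenta tend
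to zero while the connected subgraphs $H_i$ stay at finite momentum, the
infrared degree is therefore at least $2-\sum_i\omega(H_i)\geq2$.

These bounds leave room for small shifts $s$. By the power counting theorem
\cite{power} only the overall divergence remains, and the difference of
(\ref{Sigma}) at two values of $p$ converges near $s=0$. It follows that
\begin{equation}
\Sigma_{G,e}=-\frac{F_{G,e}(s)}{\tau}\,|p|^{2\tau}\,,\qquad
\tau=\sum_{f\neq e}s_f\,,
\label{pole}
\end{equation}
with $F_{G,e}$ holomorphic near $s=0$. At $p=0$ the edge $e$ is soft but has
neither a propagator nor an integration. This lowers the infrared degree to
$-\sum_i\omega(H_i)$, which is still positive. For $\tau=0$, therefore,
$F_{G,e}$ is the integral at $p=0$ with the overall scale integration
$\dd\ln|l|^2$ divided out.

Up to a constant, $h^{-1}$ is the sum of the skeleton self-energy graphs with
full propagators. Logarithms in the propagators are derivatives with respect to
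the $s_f$. Differentiating with respect to $t=\ln|p|^2$ at $|p|=\mu$, where
$h=1$ and $\pr_th=\gamma$, we obtain the finite equation
\begin{equation}
\gamma=\sum_{G\ {\rm skeleton}}\frac{(-1)^{n-1}}{|\Aut G|}\sum_{e}
F_{G,e}(\pr_{t_f})\,[G\backslash e]_{h(t_f)}\Big|_{t_f=\ln\mu^2}\,,
\label{DS}
\end{equation}
where $h(t_f)$ is inserted on each edge $f\neq e$. The Callan-Symanzik equation
$2\pr_th=\beta^I\pr_Ih+\gamma h+h\gamma$ gives $\pr_t^kh=\gamma^k+O(\beta)$ at
this point. Up to $O(\beta)$ we may thus replace $\pr_{t_f}$ by $s_f$, with
$m=\gamma$. We may also restrict $s$ to be marginal, because each $b_v$ produces
a $\beta$ function. Here $s_e$ acts on an external leg. For marginal $s$ it does
not matter on which of the two, and $s_e=-\tau$.

We now evaluate $F_{G,e}$ for marginal $s$. Let $v$ be the black end of $e$. Fix
the momenta on the three edges at $v$ and consider the integral over the
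remaining $n-1$ loops,
\begin{equation}
V_v=\int\prod_{i=1}^{n-1}\frac{\dd^4l_i}{\pi^2}\;\Delta_G
\prod_{f\not\ni v}|k_f|^{2s_f-2}\,.
\label{V}
\end{equation}
This is a chiral vertex graph, and it converges by the power counting
above.\footnote{Finite corrections to the chiral vertex were found in
\cite{JJW}, and the superconformal invariance of graphs without self-energy
parts is exploited in \cite{CHS}. The change of variables which follows is an
elementary substitute for that symmetry.} We take for $\Delta_G$ the minor
without the row $v$. At every other black vertex $u$ we write
\begin{equation}
(k_{u_1},k_{u_2},k_{u_3})=q_u\,(x_u,\,1-x_u,\,-1)
\end{equation}
with a quaternion $q_u$. Then
$\dd^4k_{u_1}\dd^4k_{u_2}=|q_u|^4\,\dd^4q_u\,\dd^4x_u$, the three propagators
supply a factor $|q_u|^{2b_u-6}$, and $\Delta_G=\det\kappa\,\prod_u|q_u|^2$. For
$b_u=0$ all powers of $|q_u|$ cancel. Momentum conservation at the $n-1$ white
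vertices which label the columns of $\kappa$ is the linear system
\begin{equation}
\sum_uq_u\kappa_{uw}=-M_{vw}\,.
\end{equation}
Integrating its delta functions over the $q_u$ gives $(\det\kappa)^{-2}$, and
the external momenta drop out. What is left is the integral in (\ref{P}). For
real $s$ the integrand is non-negative, which justifies the change of variables
and proves that (\ref{P}) converges. Thus $V_v$ is a constant.

The last loop in (\ref{Sigma}) is then given by
\begin{equation}
\int\frac{\dd^4k}{\pi^2}\,|k|^{2z-2}|p+k|^{2z'-2}
=-\frac{\rho(z)\rho(z')\rho(-z-z')}{(z+z')(1+z+z')}\,|p|^{2(z+z')}\,,
\end{equation}
where $z$ and $z'$ belong to the other two edges at $v$, so that $z+z'=-s_e$.
Comparison with (\ref{pole}) gives
\begin{equation}
(1-s_e)\,F_{G,e}(s)=P_G(s)\qquad\mbox{for marginal $s$.}
\label{FP}
\end{equation}
Exchanging rows and columns, we may equally start from the white end of $e$. The
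left hand side does not depend on this choice and $G$ is connected, so $P_G$ is
the same for all vertices $v$. Multiplying (\ref{DS}) by $1-\gamma$ we arrive at
\begin{equation}
\gamma-\gamma^2=\sum_{G\ {\rm skeleton}}\frac{(-1)^{n-1}}{|\Aut G|}\sum_e
P_G(s)\,[G\backslash e]\Big|_{m=\gamma}+O(\beta)\,.
\label{stat}
\end{equation}
An equation of this type, with an unknown right hand side, appears in
\cite{JO,AK}.

For marginal $s$, the derivative of a term $p(s)[G]$ with respect to $m$ is
$\sum_e(\pr p/\pr s_e)[G\backslash e]$. Since $S$ vanishes there and
$\pr S/\pr s_e=1$, equation (\ref{stat}) says that $\pr\A/\pr m=O(\beta)$ at
$m=\gamma$. The Hessian of $\A$ is minus the identity at lowest order. Hence the
maximum lies at $m=\gamma+O(\beta)$, and
\begin{equation}
\max_m\A(m)=\A(\gamma)+O(\beta^2)\,.
\label{max}
\end{equation}
The derivatives with respect to $Y$ and $\bar Y$ at fixed $m$ are also
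$O(\beta)$ at $m=\gamma$. This is because, by (\ref{rel}), $S$ can be written as
a sum of $b_v$ over the colour which is not differentiated.

It remains to identify $\A(\gamma)$ with the anomaly. We prove that a series of
connected vacuum graphs whose gradient is $O(\beta)$ must be a multiple of
$\A(\gamma)$, up to $O(\beta^2)$. The coefficients of the graphs do not depend
on $N$, so different graphs may be treated as linearly independent. We keep $m$
as an independent variable and put $E=\gamma-m$. Let $\I$ be spanned by the
graphs which contain $m*Y$, its conjugate, or $E$, and let $\I^2$ be spanned by
those which contain two such objects. A series lies in $\I$ exactly if it is
$O(\beta)$ at $m=\gamma$, and the elements of $\I^2$ become $O(\beta^2)$ there.
So $\ta$, $\A$ and all elements of $\I^2$ have their first derivatives with
respect to $Y$, $\bar Y$ and $m$ in $\I$. These derivatives are {\em rooted}
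graphs, the root being a removed vertex or a cut edge.

Define the order of a term as the number of black vertices plus the degree in
$m$. The {\em leading part} of a series consists of those terms of lowest order
which have the most vertices. The leading part of $E$ is $\gamma_1$, a pair of
vertices joined by two inner edges, which we call a {\em bubble}. As coordinates
on the marginal subspace we use the difference of the two inner variables of
each bubble, together with coordinates for the graph in which the bubbles are
replaced by plain edges. A bubble is {\em bare} in a monomial if its difference
variable is absent. We need the following fact.
\begin{quote}
$(*)$ If a rooted series lies in $\I$, then every monomial of its leading part,
restricted to marginal $s$, has a bare bubble which does not contain the root.
\end{quote}

To see this, restrict all polynomials to marginal $s$, and count as bubbles only
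those which avoid the root. Let $\V_k$ be spanned by rooted graphs with $k$
empty slots on their edges, antisymmetric in the slots. A slot has the same
variable $s$ on both sides and is counted as having order one and two vertices.
Let $d:\V_k\to\V_{k-1}$ fill a slot with $E$, summed over the slots with
alternating signs. This is well defined because marginal $s$ has equal values on
the two legs of any self-energy subgraph. We have $d^2=0$, and the restriction
of $\I$ is $d\V_1$. The leading part $d_0$ of $d$ fills a slot with a bare
bubble. Let $\iota$ turn a bare bubble into a slot, summed over the bare
bubbles. Neither operation creates or destroys any other bubble, so
$\iota d_0+d_0\iota$ multiplies a monomial by its number of slots plus its
number of bare bubbles. Hence every element of $\V_1$ annihilated by $d_0$ lies
in $d_0\V_2$.

Now let $x=dy$, and let $y_0$ be the leading part of $y$. If $d_0y_0=0$ we write
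$y_0=d_0z$ and replace $y$ by $y-dz$. This removes $y_0$ without changing $x$.
Unless $x=0$, repeating this step leads to $d_0y_0\neq0$. Then $d_0y_0$ is the
leading part of $x$, which proves $(*)$.

Consider now a vacuum series without constant term whose derivatives lie in
$\I$. Write its leading part as $\sum_Gp_G(s)[G]$, with $p_G$ invariant under
$\Aut G$. We apply $(*)$ to each rooting of each term. A term $\tr m^k$ cannot
occur, since its derivative has no bubble. Multiples of $b_ub_{u'}$ lie in
$\I^2$ and may be dropped; for $u=u'$ one first rewrites one factor using
(\ref{rel}).

Suppose $G$ is not the sunset graph $G_1$, which has two vertices. Then its
bubbles are disjoint. Rooting at a vertex shows that each monomial of $p_G$, for
marginal $s$, has a bare bubble avoiding that vertex. As the vertex is
arbitrary, each monomial has two bare bubbles. Replacing both by $E$ gives an
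element of $\I^2$ with the same leading part, which we subtract. We are left
with $p_G=\sum_u\lambda_ub_u$, where only the values of the $\lambda_u$ for
marginal $s$ matter. Rooting at the edge $(vw)$ gives $\lambda_v+\lambda_w$.
Consider the coefficients of one monomial in the $\lambda_u$.

If the monomial has no bare bubble, $(*)$ requires $\lambda_v+\lambda_w=0$ on
every edge, and its contribution vanishes by (\ref{rel}). If it has exactly one,
then $\lambda_v+\lambda_w=0$ on the inner edges of that bubble. We can then use
(\ref{rel}) to make $\lambda$ vanish at both vertices of the bubble. In this
case, and also when there are several bare bubbles, each remaining term has a
factor $b_u$ and a bare bubble not containing $u$. It is therefore the leading
part of an element of $\I^2$.

For $G_1$ no bubble avoids a vertex, so $p_{G_1}=\lambda S$ with $\lambda$
symmetric in $s_1,s_2,s_3$. When the root is the first edge, the other two form
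a bubble. By $(*)$, $\lambda$ depends on $s_1$ alone, and by symmetry it is
constant. But $\frac16S[G_1]$ is the leading part of $\A$.

In every case the leading part can be cancelled by a multiple of $\A$ and an
element of $\I^2$. By induction $\ta-\frac1{48}N$ is a multiple of $\A(\gamma)$
up to $O(\beta^2)$. Since $\A(\gamma)=\frac12\tr\gamma_1^2+O(Y^6)$, equation
(\ref{low}) fixes the multiple to be $\frac14$. Together with (\ref{max}) this
proves (\ref{main}).

We next evaluate the first terms of (\ref{A}). For $n\geq3$ let $G_n$ be the
ladder in which the black vertex $i$ is joined to the white vertices $i-1$, $i$,
$i+1$ modulo $n$. Thus $G_3=K_{3,3}$, and $G_4$ is the cube. The skeletons with
$n\leq5$ are $G_1$, $G_3$, $G_4$, $G_5$ and the graph $G_5'$ obtained from $G_3$
by replacing one vertex by a copy of $G_3$ with a vertex removed. Their
automorphism groups have orders $6$, $36$, $24$, $10$ and $24$. For the sunset,
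\begin{equation}
P_{G_1}=\rho(s_1)\rho(s_2)\rho(s_3)=1-2\zeta_3\,s_1s_2s_3+O(s^5)\,.
\end{equation}

For the ladders we use $P_G(0)=F_{G,e}(0)$ and set the momentum of the edge
$e=(0,1)$ to zero. Deleting row $1$ and column $0$ of $M$ leaves a triangular
matrix, so $\Delta_G=\prod_{i=1}^{n-1}|M_{i+1,i}|^2$. These factors cancel $n-1$
propagators. Contracting the corresponding edges leaves the scalar zigzag graph,
with vertices $0,\dots,n$ and edges $(i,i+1)$, $(i,i+2)$ and
$(0,n)$.\footnote{For $n=3,4$ reductions of this kind are used in \cite{BS}.
Zigzag graphs have also been noticed in chiral effective potentials
\cite{chiral}.} Its period was proved in \cite{zigzag} to be
\begin{equation}
P_{G_n}(0)=4\,\frac{(2n-2)!}{n!\,(n-1)!}
\Big(1-\frac{1-(-1)^n}{2^{2n-3}}\Big)\zeta_{2n-3}\,,
\end{equation}
which is $6\zeta_3$, $20\zeta_5$ and $\frac{441}8\zeta_7$ for $n=3,4,5$. For
$G_5'$ the minor of $M$ is block triangular, and the inserted vertex graph is
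the constant $6\zeta_3$. Hence $P_{G_5'}(0)=36\zeta_3^2$.

The functions $P_{G_3}$ and $P_{G_4}$ have no linear term, since their
automorphism groups are transitive on the edges. For $G_3$ the marginal subspace
is an irreducible representation of $S_3\times S_3$, so the quadratic term is a
multiple of $\sum_es_e^2$. To find it we take
\begin{equation}
s=\begin{pmatrix}0&-\epsilon&\epsilon\\-\epsilon&\epsilon&0\\
\epsilon&0&-\epsilon\end{pmatrix},\qquad\sum_es_e^2=6\epsilon^2\,,
\end{equation}
and cut the edge in the upper left corner. The same reduction gives a
tetrahedron with propagator powers $1\pm\epsilon$ on two opposite edges. This
equals $8\sum_{j\geq1}(-1)^{j+1}j\,(j^2-\epsilon^2)^{-2}
=6\zeta_3+15\zeta_5\epsilon^2+\dots$ \cite{Kazakov}. Therefore
$P_{G_3}=6\zeta_3+\frac52\zeta_5\sum_es_e^2+O(s^3)$.

Through order six we thus have
$\A=-\frac12\tr m^2+\frac13\tr m^3+\tr m\gamma_1+\A_\zeta$, with
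\begin{align}
\A_\zeta(m)=S\,\Big\{&-\tfrac13\zeta_3\,s_1s_2s_3\,[G_1]
+\Big(\tfrac16\zeta_3+\tfrac5{72}\zeta_5\sum_es_e^2\Big)[G_3]\nonumber\\
&-\tfrac56\zeta_5\,[G_4]+\tfrac{441}{80}\zeta_7\,[G_5]
+\tfrac32\zeta_3^2\,[G_5']\Big\}\,.
\end{align}
Without $\A_\zeta$ the maximum lies at $m_0=\frac12(1-\sqrt{1-4\gamma_1})$.
Expanding around it we obtain the anomaly through seven loops, the order which
corresponds to the five-loop $\beta$ function,
\begin{align}
\ta={}&\tfrac1{48}\tr\big[(1-4\gamma_1)^{3/2}+6\gamma_1\big]
+\tfrac14\A_\zeta(m_0)\nonumber\\
&+\tfrac9{32}\zeta_3^2\,\tr\big([G_3\backslash e]^2\big)
+O(Y^{14})+O(\beta^2)\,.
\label{seven}
\end{align}
The first term has the square root form expected in \cite{Kutasov}, and the
others are corrections to it.

There are two simple checks. The expansion of (\ref{seven}) begins with
$8\ta=\frac16N+\tr\gamma_1^2+\frac23\tr\gamma_1^3$, in agreement with the
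four-loop result of \cite{FO}. For a single field, the graphs $G_3$, $G_4$ and
$G_5$ contribute $\frac32\zeta_3|Y|^6$, $-10\zeta_5|Y|^8$ and
$\frac{1323}{16}\zeta_7|Y|^{10}$ to (\ref{DS}). These are the terms of highest
weight in the minimally subtracted anomalous dimension \cite{Gracey}.

The same integrals decide a question about the metric in (\ref{grad}). The
metric on a conformal manifold is K\"ahler (see \cite{AK}), and it was asked in
\cite{JO} whether $T_{IJ}$ is K\"ahler along the flow. This would require
invariant functions $B$ and $K=Y\cdot\bar Y+\dots$ such that
\begin{equation}
\pr_{\bar Y}B=(\beta\cdot\pr_Y)\,\pr_{\bar Y}K\,.
\label{kahler}
\end{equation}
We show that (\ref{kahler}) fails at five loops after any $U(N)$ covariant
redefinition $Y\to Y+X(Y,\bar Y)$. We take $N\geq18$, so that the graphs
involved are independent. Disconnected terms never contribute to connected ones
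and can be ignored. All coefficients below refer to graphs divided by their
symmetry factors.

By (\ref{DS}), the cube with the edge $e$ cut and a bubble on the edge $f$
appears in $\gamma$ with the coefficient
$\eta(e,f)=-\pr F_{G_4,e}/\pr s_f$ at $s=0$. At $p=0$ the cube reduces to the
zigzag graph with $n=4$, which is the wheel with four spokes. Its integrand is
\begin{equation}
\nu=\prod_{i=1}^4|l_i|^{-2}\,|l_i-l_{i+1}|^{-2}\,,\qquad l_5=l_1\,.
\end{equation}
The four edges skew to $e$ are the spokes, with momenta $l_i-l_{i+1}$, and the
edge opposite to $e$ carries $l_1-l_3$. Let $\nu'$ be obtained from $\nu$ by
exchanging $l_2$ and $l_3$. By the cyclic symmetry of $\nu$,
\begin{equation}
\eta_{\rm skew}-\eta_{\rm opp}
=\int\nu\,\ln\frac{|l_1-l_3|^2}{|l_1-l_2|^2}
=\frac12\int\nu\,\ln\frac{\nu}{\nu'}>0\,,
\label{gibbs}
\end{equation}
with the overall scale divided out. The last step is Gibbs' inequality, which
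applies because $\nu$ and $\nu'$ are different positive densities with the same
integral.

Now consider the cube with bubbles on two disjoint edges $e$ and $f$. The left
hand side of (\ref{kahler}) gives the same coefficient $B_{ef}$ to all its
rootings at white vertices. We place the root either (i) at a white vertex $v$
of the cube which lies on neither edge, or (ii) in the bubble on $e$. In the
original $\beta=\gamma*Y$ these graphs have the coefficients $0$ and
$\eta(e,f)$. All other contributions, from the redefinition and from the higher
terms of $K$, arise by substituting graphs into vertices. They correspond to
three-point subgraphs which avoid the root. Cutting three edges of the cube can
split off only a single vertex. So the non-trivial subgraphs are a bubble with a
neighbouring vertex and, in case (ii), what is left after deleting the bubble on
$e$ and one end of $e$.

These contributions therefore involve only the one-loop graph and cubes with at
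most one bubble. Among them, only the cube rooted at a vertex $v$ with a bubble
on an edge $e\not\ni v$ can have a coefficient which depends on relative
position, namely on whether $v$ is adjacent to an end of $e$. There is no such
dependence in a derivative of $K$. There is none in $\beta$ either, even after
the redefinition, which at this order only inserts a bubble into a cube without
bubbles. Let $\varphi(v,e)$ be the coefficient of this graph in $X$, and let
$v',v''$ be the white and black ends of $e$. In the two cases (\ref{kahler})
reads
\begin{align}
B_{ef}&=2\varphi(v,e)+2\varphi(v,f)+{\rm const}\,,\label{casei}\\
B_{ef}&=\eta(e,f)-\varphi(v',f)-\bar\varphi(v'',f)+{\rm const}\,.\label{caseii}
\end{align}
If $e$ and $f$ are skew, one choice of $v$ is adjacent to ends of both edges and
the other to an end of only one. So (\ref{casei}) forces $\varphi$ to be
constant, and then $B_{ef}$ is the same for skew and for opposite edges. Now
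(\ref{caseii}) gives $\eta_{\rm skew}=\eta_{\rm opp}$, which contradicts
(\ref{gibbs}). The symmetric metric of \cite{sphere} can thus not be chosen
K\"ahler.

Finally we note some special cases of (\ref{main}). At a fixed point the factor
$S$ annihilates every graph, and we recover the formula of \cite{AFGJ}. Away
from fixed points the multiplier left open in (\ref{Lambda}) may be taken to be
\begin{equation}
\Lambda=\frac14\,\frac{\pr}{\pr Y}\sum_{G\ {\rm skeleton}}
\frac{(-1)^{n-1}}{|\Aut G|}\,P_G(s)\,[G]\,\bigg|_{m=\gamma}\,,
\end{equation}
with the derivative at fixed $m$ and no component along $\bar Y$. For the single
field of \cite{ER} every term beyond $\frac1{48}+\frac1{32}|Y|^4$ is
$O(\beta^2)$ and depends on the counterterms. For general $N$ this is not so.
By the uniqueness argument above, no term $S[G]$ in (\ref{A}) is $O(\beta^2)$,
so every skeleton contributes a part of the geometrical anomaly which no
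counterterm can remove.

\end{document}
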